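# Tight bounds for permissive nominal unification and its translation to patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ be the size of a permissive nominal unification problem and $k$ its number of atoms. We compute principal solutions in time $O(nk)$, and show that in triangular form they can need $\Omega(nk)$ symbols. Our main theorem says that deciding solvability is equivalent, up to logarithmic factors, to evaluating a straight-line program of $n$ instructions on $k$-bit registers. This holds for ordinary nominal unification too, and already for one swapping-free equation between two linear terms. Consequently, an $O(n^{2-\varepsilon})$-time nominal unification algorithm would beat exhaustive search exponentially for general Boolean circuits. So would any $O(n^{2-\varepsilon})$-time translation into higher-order pattern unification.

## 1. Introduction

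### Previous results

Nominal unification is due to Urban, Pitts and Gabbay [UPG]. Dowek, Gabbay and Mulligan [DGM] introduced the permissive generalisation. They give an algorithm for principal solutions, which takes exponential time.¹ They also give an $O(nk)$-time translation into higher-order patterns. They prove it optimal within its own scheme: the list of atoms passed to unknowns cannot omit a capturable atom.

For ordinary nominal terms the best known time bound is $O(n^2)$. Levy and Villaret [LV12] obtain it by a quadratic translation into higher-order pattern unification, which Qian [Q] decides in linear time. Direct quadratic algorithms are due to Calvès and Fernández [C, CF] and to Levy and Villaret [LV10].

First-order unification [PW] and pattern unification are both linear, so the remaining question is whether nominal unification needs quadratic time. I know of no earlier subquadratic algorithm, and of no superlinear lower bound, even a conditional one.

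¹ As printed, it also lacks a rule. It gets stuck on $(a\,b)\cdot X^S\overset?=X^S$ with $a,b\in S$, although $X^S:=[a]a$ is a solution. We use only the basic syntactic lemmas of [DGM, §§2–3].

### New results

**Theorem 1 (principal solutions).**

(a) In time $O(nk)$ one can decide a permissive nominal unification problem and, if it is solvable, output a principal solution in triangular form.

(b) For each fixed $0<\gamma\le1$ there are arbitrarily large solvable problems with $k=\Theta(n^\gamma)$ for which every principal solution in triangular form has size $\Omega(nk)$.

Part (a) adapts the method of [C, CF, LV10] to permission sets. Part (b) leaves open whether merely deciding solvability is faster. The next theorem characterises that task.

A *vector program* of width $w$ and length $T$ computes registers $x_1,\dots,x_T\in\{0,1\}^{\mathbb Z_w}$. Each register is one of:

- the constant $e=(1,0,\dots,0)$;
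- the bitwise AND of two earlier registers, or the bitwise NOT of one;
- a rotation $\mathrm{rot}_c(x)$ of an earlier register, where $0<c<w$ and $\mathrm{rot}_c(x)[i+c]=x[i]$.

The program *accepts* if $x_T[0]=1$.

Call an equation *simple* if it contains no swappings, uses only one binary symbol and one constant, has the default permission set on every unknown, and has each unknown exactly once on each side.

**Theorem 2 (main theorem).**

(a) A vector program can be transformed in time $O(T+w)$ into a simple equation with $5w$ atoms that is solvable if and only if the program accepts. This holds in both the permissive and the ordinary sense of solvability.

(b) A permissive nominal unification problem can be transformed in time $O(n\log^3k)$ into a vector program of width less than $2k$ that accepts if and only if the problem is solvable.

Thus ordinary nominal unification, permissive nominal unification, simple equations and vector programs (of size $T+w$) all have the same time exponent.

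**Theorem 3 (optimality).** Fix $0<\varepsilon<\gamma\le1$.

(a) Suppose simple equations with $k\le n^\gamma$ can be decided in time $O(n^{1+\gamma-\varepsilon})$. Then satisfiability of arbitrary Boolean circuits with $m$ inputs and $s\ge m$ gates can be decided in time $O(2^{(1-\varepsilon/2)m}s^2)$. So can their truth under any quantifier prefix.

(b) The same conclusion follows from any solvability-preserving translation of these equations into higher-order pattern unification that runs in time $O(n^{1+\gamma-\varepsilon})$.

(c) If simple equations can be decided deterministically in time $n^2/(\log n)^{\omega(1)}$, then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.

These three theorems are unconditional. To read Theorem 3 as a time lower bound one needs a hypothesis:

> **(H)** There is no $\delta>0$ for which circuit satisfiability is decidable in time $2^{(1-\delta)m}s^{O(1)}$.

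Under (H), the bound $nk$ has the optimal exponent for every $k=n^\gamma$. In particular, the known quadratic algorithms are optimal up to a factor $n^{o(1)}$. In the same sense, the running times of the translations in [DGM, LV12] are optimal among *all* translations into patterns. I do not prove an unconditional time lower bound for the decision problem.

It matters that (H) concerns general circuits. Refutations of ETH and of fixed-width SETH were announced in 2026. They are not known to rule out the analogue of (H) for CNF formulas of unrestricted width [KPSXZ], and that analogue implies (H). The use of hypotheses on circuit classes beyond CNF follows [AHVW], who reduce branching-program satisfiability to edit distance.

## 2. Preliminaries

The atoms form a disjoint union $\mathbb A^<\uplus\mathbb A^>$ of two infinite sets. A *permission set* $S$ is a set of atoms with $S\triangle\mathbb A^<$ finite. The default one is $\mathbb A^<$. Terms are

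$$r::=a\mid f(r,\dots,r)\mid[a]r\mid\pi\cdot X^S,$$

where $\pi$ is a finite permutation of atoms. The last form is a *suspension*. Permutations compose from right to left. They act on all atoms of a term, with $\pi\cdot(\rho\cdot X)=(\pi\rho)\cdot X$. Free atoms are defined as usual, with $\mathit{fa}(\pi\cdot X^S)=\pi(S)$.

Equality of terms always means $\alpha$-equivalence. Equal terms have the same kind of outermost constructor. Applications are compared argument by argument. We have $\pi\cdot X^S=\pi'\cdot X^S$ exactly when $\pi$ and $\pi'$ agree on $S$. With the convention $(a\,a)=\mathrm{id}$,

$$[b]t=[a]r\iff b\notin \mathit{fa}([a]r)\ \text{ and }\ t=(a\,b)\cdot r.\tag{1}$$

A substitution $\theta$ must satisfy $\mathit{fa}(\theta(X^S))\subseteq S$, and may capture atoms. By [DGM, §§2–3], permutations, substitutions and $\mathit{fa}$ respect equality, and

$$\mathit{fa}(\pi\cdot t)=\pi(\mathit{fa}(t)),\qquad \mathit{fa}(t\theta)\subseteq \mathit{fa}(t),\qquad(\pi\cdot t)\theta=\pi\cdot(t\theta).$$

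Put $\mathit{ds}(\pi,\pi')=\{a:\pi(a)\ne\pi'(a)\}$. Then

$$\pi\cdot t=\pi'\cdot t\iff \mathit{fa}(t)\cap \mathit{ds}(\pi,\pi')=\emptyset.\tag{2}$$

The direction $\Leftarrow$ is in [DGM, §2]. For $\Rightarrow$ it suffices to show that $\pi\cdot t=t$ forces $\pi$ to fix $\mathit{fa}(t)$ pointwise. Use induction on the number of nodes of $t$. Atoms, applications and suspensions are immediate. For $[a]r$, rename the bound atom so that $\pi(a)=a$. Then (1) gives $\pi\cdot r=r$, and the induction hypothesis applies.

A *problem* is a finite set of equations $r\overset?=t$. A *solution* $\theta$ satisfies $r\theta=t\theta$ for all of them. It is *principal* if for every solution $\theta'$ there is a substitution $\delta$ with $\theta'(X)=\theta(X)\delta$ for all unknowns $X$ of the problem.

A *triangular form* is an acyclic list of definitions $Y:=r$ with distinct left sides. It denotes the substitution obtained by unfolding the definitions. Auxiliary names $Y$ are allowed, so this includes sharing of subterms.

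In measuring size, permutations are lists of swappings, and each unknown's permission set is listed as $S\triangle\mathbb A^<$. Let $A$ be the set of atoms appearing in this presentation of the problem, and let $k=\max(2,|A|)$. We use a RAM with logarithmic word size, and names are integers of magnitude $O(n)$.

Ordinary nominal solvability is the special case where $A\subseteq\mathbb A^<$ and all permission sets are $\mathbb A^<$. Indeed, both notions then amount to having a ground solution: instantiate leftover unknowns by $[a]a$. Freshness constraints can be replaced by equations in linear time [LV12, §4].

We write $\langle t_1,\dots,t_j\rangle$ for $f(t_1,f(\dots f(t_j,\mathsf{nil})\dots))$.

## 3. The algorithm: proof of Theorem 1(a)

Create a *node* for each unknown and for each subterm occurrence. Atom, application and abstraction nodes are *rigid*. Write $v_i$ for the children of a rigid node $v$.

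Let $U=\mathbb A^<\cup A$. A *valuation* gives each node $v$ a term $t_v$ with $\mathit{fa}(t_v)\subseteq U$. We impose three kinds of constraint.

- **Shapes.** A rigid node requires $t_v=a$, $t_v=f(t_{v_1},\dots,t_{v_j})$ or $t_v=[a]t_{v_1}$, according to its form.
- **Links.** A link $(u,\pi,v)$ requires $t_u=\pi\cdot t_v$. Initially there is a link $(u,\pi,X)$ for each occurrence $u$ of $\pi\cdot X$, and an identity link between the two sides of each equation.
- **Avoidance.** Each node has a set $F_v\subseteq A$ and requires $\mathit{fa}(t_v)\cap F_v=\emptyset$. Initially $F_{X^S}=A\setminus S$ and the other sets are empty.

Since $U\setminus(A\setminus S)=S$, the solutions and the satisfying valuations give exactly the same assignments to the unknowns of the problem.

### Phase 1: forget the atoms

Label each rigid node by "atom", by "abstraction", or by its function symbol and arity. Let $\sim$ be the least equivalence relation with two closure properties:

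- it relates the ends of each initial link;
- it relates corresponding children of related rigid nodes with the same label.

The Paterson–Wegman algorithm [PW] decides in linear time whether each class has at most one label and the parent–child graph on classes is acyclic. If so, it computes $\sim$. Otherwise we reject.

Rejection is correct. Given a satisfying valuation, erase all permutations and atom names from each $t_v$. Having the same erasure is an equivalence relation with both closure properties, so it contains $\sim$. This excludes two labels in one class. It also excludes cycles, because a child has a smaller erasure than its parent.

In each class choose a *root* $r$, rigid if possible. For every other rigid $v$ in the class and every child position $i$, Phase 2 will create a link between $v_i$ and $r_i$.

There are $O(n)$ initial and created links. The equivalence relation they generate is contained in $\sim$ and has both closure properties, so it equals $\sim$.

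### Phase 2: restore the atoms

Process the classes in topological order, parents first. When a class $C$ with root $r$ is reached, all its links have been created, so they connect $C$. Each step below replaces the current system of constraints by an equivalent one.

**Step 1.** Choose a spanning tree of the links in $C$. Compute permutations $p_v$ such that $p_r=\mathrm{id}$ and $p_u=\pi p_v$ for each tree link $(u,\pi,v)$. Replace the tree links by

$$t_v=p_v\cdot t_r\qquad(v\in C\setminus\{r\}).\tag{3}$$

**Step 2.** By (2) and (3), the other links and the avoidance constraints of $C$ together say that $\mathit{fa}(t_r)\cap G_C=\emptyset$, where

$$G_C=\bigcup_{v\in C}p_v^{-1}(F_v)\ \cup\bigcup_{(u,\pi,v)\text{ in }C}\mathit{ds}(p_u,\pi p_v).$$

Replace them by this one constraint.

**Step 3.** Eliminate the shape of each rigid $v\ne r$, using (3) and the shape of $r$.

- If $r$ is the atom $a$ and $v$ is the atom $b$, test that $b=p_v(a)$.
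- If both are applications, create the links $(v_i,p_v,r_i)$.
- If $r$ binds $a$ and $v$ binds $b$, the constraint is $[b]t_{v_1}=[p_v(a)](p_v\cdot t_{r_1})$. Following (1), add $p_v^{-1}(b)$ to $G_C$ and create the link $(v_1,\ (p_v(a)\ b)\,p_v,\ r_1)$.

**Step 4.** If $r$ is rigid, eliminate the constraint $\mathit{fa}(t_r)\cap G_C=\emptyset$.

- If $r$ is the atom $a$, test that $a\notin G_C$.
- If $r$ is an application, add $G_C$ to every $F_{r_i}$.
- If $r$ binds $a$, add $G_C\setminus\{a\}$ to $F_{r_1}$.

### Correctness

If a test fails, there is no solution. Otherwise the remaining constraints are the equations (3), the shapes of rigid roots, and $\mathit{fa}(t_r)\subseteq U\setminus G_C$ for non-rigid roots.

The first two kinds form an acyclic system of definitions. So every admissible choice of terms at the non-rigid roots extends uniquely to a satisfying valuation.

At each non-rigid root choose a new unknown $Z_C$ with permission set $U\setminus G_C$. This gives a solution in triangular form, with valuation $(t_v)$.

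Let $(t'_v)$ be the valuation of any solution. Sending each $Z_C$ to $t'_r$, where $r$ is the root of $C$, respects permission sets and so defines a substitution $\delta$. Induction along the definitions gives $t_v\delta=t'_v$ for all $v$. Hence our solution is principal.

### Cost

Phase 2 performs $O(n)$ operations on atoms, subsets and permutations of $A$, taken from this list:

> (∗) constants (an atom, $\emptyset$, $\mathrm{id}$); forming $\{x\}$ and $(x\,y)$; union and difference; composition and inverse; $\pi(x)$, $\pi(F)$ and $\mathit{ds}$; the tests $x=y$ and $x\notin F$.

This count includes initialisation. Input permutations are built one swapping at a time. The set $A\setminus\mathbb A^<$ is built once, and each $A\setminus S$ is obtained from it by $|S\triangle\mathbb A^<|$ changes.

With arrays, each operation costs $O(k)$. Each $p_v$ can be written in time $O(k)$ as at most $k$ swappings. The total time is $O(nk)$. ∎

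**Observation 4.** The classes, roots, link endpoints and spanning trees do not depend on any value computed in Phase 2. So in time $O(n)$ we can either reject or write down a straight-line sequence of $O(n)$ operations (∗) whose tests all succeed exactly when the problem is solvable.

## 4. Large principal solutions: proof of Theorem 1(b)

Let $N\ge2$, $d=\lceil1/\gamma\rceil$ and $q=\lceil N^\gamma\rceil$. Take disjoint $q$-cycles $\kappa_1,\dots,\kappa_d$ on $\mathbb A^<$. For $0\le i<N$ with base-$q$ digits $i_1,\dots,i_d$, put $\pi_i=\prod_j\kappa_j^{i_j}$. Any two of these permutations disagree on a whole cycle, hence on at least $q$ atoms.

For $i>0$, choose the position $j(i)$ of a nonzero digit, and let $i^-$ result from decrementing that digit. With default permission sets, take for each $j$ the equations

$$W_j\overset?=\langle X_{i^-}:j(i)=j\rangle,\qquad \kappa_j\cdot W_j\overset?=\langle X_i:j(i)=j\rangle,$$

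with both lists ordered by $i$. Here $n=\Theta(N)$ and $k=dq=\Theta(N^\gamma)$. The solutions are given by $X_i=\pi_i\cdot X_0$, where $X_0$ is any permitted term.

Let $\theta$ be a principal solution in triangular form. Every atom of $A$ is an instance of $\theta(X_0)$. So $\theta(X_0)$ is a suspension $\rho\cdot Z^S$ with $A\subseteq\rho(S)$. Each $X_i$ therefore unfolds to some $\rho_i\cdot Z^S$, where $\rho_i$ agrees with $\pi_i\rho$ on $S$. It follows that

$$|\mathit{ds}(\rho_i,\rho_{i'})|\ge q\qquad(i\neq i').$$

Every definition used in these unfoldings has the form $Y:=\tau\cdot Y'$. These definitions are the edges of a tree rooted at $Z^S$ that contains all the $X_i$. Label each vertex with the permutation in its unfolding. In the metric $|\mathit{ds}|$, an edge written with $z$ swappings has length at most $2z$.

A closed walk traversing each edge twice visits all $N$ vertices $X_i$, so its length is at least $Nq$. Hence the definitions contain at least $Nq/4=\Omega(nk)$ swappings. ∎

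## 5. From vector programs to unification: proof of Theorem 2(a)

### Multiplying permutations at constant cost

A *permutation circuit* on $\Omega=\{a_1,\dots,a_K\}\subseteq\mathbb A^<$ is a sequence of gates $g$, each with a value $\pi_g\in\mathrm{Sym}(\Omega)$. An *input gate* has an explicitly given value. A *product gate* $g=hh'$ has value $\pi_h\pi_{h'}$, where $h$ and $h'$ are earlier gates, possibly equal.

Nominal terms have no variables for permutations, so a computed permutation cannot be named and reused. The key idea is to collect all its uses in one list and apply it once.

**Lemma 5.** Take a permutation circuit with $m$ gates, $m_0$ of them inputs. Let $o$ be a gate and let $a,b\in\Omega$. In time $O(m+m_0K)$ one can construct a simple equation over the atoms $\Omega$ that is solvable if and only if $\pi_o(a)=b$.

*Proof.* Each gate receives a list of *requests*, which are pairs of terms. Start by sending $(b,a)$ to $o$. Then process the gates from last to first. If $g$ has received $(l_1,r_1),\dots,(l_j,r_j)$, put

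$$L_g=\langle l_1,\dots,l_j\rangle,\qquad R_g=\langle r_1,\dots,r_j\rangle.$$

If $g=hh'$, take a new unknown $M_g$. Send $(L_g,M_g)$ to $h$ and $(M_g,R_g)$ to $h'$.

Say that $\theta$ *satisfies* $g$ if $L_g\theta=\pi_g\cdot R_g\theta$. Equivalently, $\theta$ *meets* every request $(l,r)$ sent to $g$, meaning that $l\theta=\pi_g\cdot r\theta$.

For example, if $o=hh$ is the only product gate, then the condition at $h$ is $\langle\langle b\rangle,M_o\rangle=\pi_h\cdot\langle M_o,\langle a\rangle\rangle$. This is solvable exactly when $b=\pi_h^2(a)$.

**Claim.** Some substitution satisfies all input gates if and only if $\pi_o(a)=b$.

Suppose $\theta$ satisfies all input gates. If $g=hh'$ and $\theta$ satisfies $h$ and $h'$, then

$$L_g\theta=\pi_h\cdot M_g\theta=\pi_h\pi_{h'}\cdot R_g\theta.$$

By forward induction $\theta$ satisfies every gate. In particular it meets the request $(b,a)$, so $b=\pi_o(a)$.

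Conversely, suppose $b=\pi_o(a)$. For the product gates $g=hh'$, from last to first, define

$$\theta(M_g)=\pi_{h'}\cdot R_g\theta.$$

Only unknowns of later gates occur in $R_g$. So this defines ground terms over $\Omega$, which respect the permission sets.

The initial request is met. If $g=hh'$ is satisfied, then both requests sent by $g$ are met. The request to $h'$ is met by definition. The request to $h$ is met because $L_g\theta=\pi_h\pi_{h'}\cdot R_g\theta=\pi_h\cdot M_g\theta$. By backward induction every gate is satisfied. This proves the claim.

We now express the condition at an input gate $g$ without swappings, by the equation

$$[\pi_g(a_1)]\cdots[\pi_g(a_K)]\,L_g\ \overset?=\ [a_1]\cdots[a_K]\,R_g.\tag{4}$$

After any substitution $\theta$, the right side has no free atom in $\Omega$. By (2) it equals its own image under $\pi_g$, namely

$$[\pi_g(a_1)]\cdots[\pi_g(a_K)]\,(\pi_g\cdot R_g\theta).$$

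Cancelling equal binders by (1), we see that $\theta$ solves (4) exactly when it satisfies $g$. Our final equation equates the list of all left sides of (4) with the list of all right sides.

For each product gate $g=hh'$, the term $L_g$ is used exactly once, as an entry of $L_h$. The term $R_g$ is used exactly once, as an entry of $R_{h'}$. So nothing is copied. There are at most $2m+1$ requests, so the equation has size $O(m+m_0K)$ and can be built within that time.

Finally, $M_g$ occurs once on the left, as an entry of $L_{h'}$, and once on the right, as an entry of $R_h$. So the equation is simple. ∎

### Encoding registers as permutations

We apply Barrington's commutator trick [Bar] at all $w$ positions at once. For related uses of straight-line programs over non-solvable groups and wreath products, see [BMPT, BFLW].

In $S_5$ let $\sigma=(1\,2\,3)$ and $\tau=(3\,4\,5)$. Then $\sigma\tau\sigma^2\tau^2=(1\,4\,3)$. All 3-cycles are conjugate, so we can fix $u,v\in S_5$ with

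$$u\sigma u^{-1}=\tau,\qquad v(1\,4\,3)v^{-1}=\sigma.$$

For bits $\alpha,\beta$ we then have

$$\sigma^{1-\alpha}=\sigma\,\sigma^{2\alpha},\qquad \sigma^{\alpha\beta}=v\,\sigma^{\alpha}\tau^{\beta}\sigma^{2\alpha}\tau^{2\beta}\,v^{-1}.\tag{5}$$

In the second identity, if either bit is $0$, the right side is the identity because $\sigma^3=\tau^3=\mathrm{id}$.

Let $\Omega=\mathbb Z_w\times\{1,\dots,5\}$. For a register $x$ and for $z\in S_5$, define permutations of $\Omega$ by

$$P(x)(i,j)=(i,\sigma^{x[i]}(j)),\qquad \hat z(i,j)=(i,z(j)),\qquad \eta(i,j)=(i+1,j).$$

Take as input gates $P(e)$, $\eta$ and the 120 permutations $\hat z$. Compute all powers of $\eta$ with at most $w$ product gates. By (5) and the definition of $\eta$,

$$\begin{aligned}
P(\neg x)&=\hat\sigma\,P(x)^2,\\
P(x\wedge y)&=\hat v\,P(x)\,Q\,P(x)^2\,Q^2\,\hat v^{-1},\quad\text{where }Q=\hat u\,P(y)\,\hat u^{-1},\\
P(\mathrm{rot}_c(x))&=\eta^c\,P(x)\,\eta^{w-c}.
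\end{aligned}$$

Each instruction thus costs $O(1)$ product gates. We obtain a circuit for $P(x_T)$ with $O(T+w)$ gates, of which $O(1)$ are inputs.

The program accepts exactly when $P(x_T)$ sends $(0,1)$ to $(0,2)$. Lemma 5 gives the required equation. By §2, its ordinary and permissive solvability coincide. ∎

## 6. From unification to vector programs: proof of Theorem 2(b)

First we collect four tools for width $w=2^\ell$, $\ell\ge1$. Store an array of $w$ entries, each of $B$ bits, in $B$ registers, one for each bit position.

**(i) Positionwise circuits.** The all-zero and all-one registers cost $O(1)$ instructions. A Boolean circuit with $s$ gates of fan-in at most two can be applied at all positions with $O(s)$ instructions.

**(ii) Indices.** The array $I[i]=i$ costs $O(\ell^2)$ instructions. To obtain its bit $j$, start with $x=e$. For each $j'\ne j$ in $\{0,\dots,\ell-1\}$, replace $x$ by $x\vee\mathrm{rot}_{2^{j'}}(x)$. Then rotate by $2^j$.

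**(iii) Exchanges.** From an array $D$ we obtain $i\mapsto D[i\oplus2^j]$ with $O(B)$ instructions. Rotate by $2^j$ in both directions, and select according to bit $j$ of $I$.

**(iv) Scattering.** Batcher's bitonic network [Bat] sorts $2^\ell$ records in $O(\ell^2)$ stages. In each stage, position $i$ is compared with $i\oplus2^j$ for one fixed $j$. At most two bits of $i$ determine whether it keeps the smaller or the larger record. By (i)–(iii), sorting $O(\ell)$-bit records costs $O(\ell^3)$ instructions.

If $\pi$ is a permutation stored as an array, sorting the records $(\pi(i),D[i])$ gives the array $D'$ with $D'[\pi(i)]=D[i]$. Call it $\mathrm{sc}(\pi,D)$.

Now let $w$ be the least power of two with $w\ge k$, and identify $A$ with a subset of $\{0,\dots,w-1\}$. Represent a permutation by its array of values, a set by its characteristic register, and an atom by a constant array. Each operation in (∗) then costs $O(\ell^3)$ instructions:

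- We have $\pi^{-1}=\mathrm{sc}(\pi,I)$, $\ \pi\rho=\mathrm{sc}(\rho^{-1},\pi)$ and $\pi(F)=\mathrm{sc}(\pi,F)$.
- To compute $\pi(x)$ or test $x\in F$, zero the entries at positions $i\ne x$. Then, for $j=0,\dots,\ell-1$, OR the array with its $j$-th exchange. This copies entry $x$ to every position.
- Every other operation is a positionwise circuit of size $O(\ell)$ in $I$ and the operands.

Compile the sequence from Observation 4 in this way, and AND the results of all tests. If Phase 1 rejects, output a rejecting program. The length and the construction time are $O(n\log^3k)$. ∎

## 7. Optimality: proof of Theorem 3

Consider a sentence $Q_1y_1\cdots Q_my_m\,\Phi(y_1,\dots,y_m)$, where $\Phi$ is a circuit with $s\ge m$ gates of fan-in at most two. Satisfiability is the case where all quantifiers are existential. We may assume that $m$ is large.

Choose $1\le p\le m$ and use width $2^p$. Position $i$ represents the assignment to $y_1,\dots,y_p$ given by the bits of $i$. Build a vector program as follows.

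1. Construct the registers for $y_1,\dots,y_p$ by (ii).
2. For each assignment to $y_{p+1},\dots,y_m$, evaluate $\Phi$ at all positions by (i).
3. Eliminate $Q_m,\dots,Q_{p+1}$ by combining the $2^{m-p}$ resulting registers in a binary tree of ANDs and ORs.
4. Eliminate $Q_p,\dots,Q_1$ in turn, by taking the AND or OR of the remaining register with the corresponding exchange from (iii).

The program accepts exactly when the sentence is true. Its length is $O(2^{m-p}s+p^2)$. By Theorem 2(a), we obtain an equivalent simple equation with

$$\text{size and construction time }O(2^{m-p}s+2^p),\qquad k=5\cdot2^p.\tag{6}$$

We can pad a simple equation $L\overset?=R$ to $f(L,z)\overset?=f(R,z)$, where $z$ is a ground term without atoms.

**(a)** Take $p=\lfloor\gamma m/(1+\gamma)\rfloor$. Pad the equation to size $n=\Theta(2^{m/(1+\gamma)}s)$, with the constant large enough that $k\le n^\gamma$. The assumed algorithm takes time

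$$O(n^{1+\gamma-\varepsilon})\le O\big(2^{(1-\varepsilon/(1+\gamma))m}s^2\big)\le O\big(2^{(1-\varepsilon/2)m}s^2\big).$$

Since $\varepsilon<\gamma$, this also covers the construction time.

**(b)** The output of the translation has size $O(n^{1+\gamma-\varepsilon})$. Unifiability of simply typed higher-order patterns is decidable in linear time [Q]. Composing the two algorithms gives the hypothesis of (a).

**(c)** Williams [W] proves the following. Suppose there is a superpolynomial function $g$ such that, for every $c$, satisfiability of circuits with $m$ inputs and $m^c$ gates is decidable in time $2^m\,\mathrm{poly}(m^c)/g(m)$. Then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.

Take $p=\lfloor m/2\rfloor$ in (6) and pad to $n=\Theta(2^{m/2}s)$. Since $\log n=\Omega(m)$, the assumed algorithm decides satisfiability in time $2^ms^2/m^{\omega(1)}$, including the construction. Williams's theorem applies. ∎
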